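\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Clipped Cell Averages and Adaptive Estimation of\\ Nonlinear Integral Functionals of a Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the integral of the cube of a density, and more generally any smooth integral functional of it, can be estimated adaptively over H\"older balls of smoothness $\beta<1/4$. The mean squared error is of order $(n^{-2}\log n)^{4\beta/(1+4\beta)}$. This removes an $\epsilon$ from the logarithmic exponent in the theorem of Mukherjee, Tchetgen Tchetgen and Robins, and it matches the lower bound. With a Poisson sample size, the candidate estimators are averages of independent terms, one for each cell of length about $1/n$. Once these terms are clipped, their second moments supply the tail bound that Lepski's method needs. No inequality for U-statistics is used.
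\end{abstract}

\section*{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a density $f$ with respect to Lebesgue measure $\mu$ on $[0,1]$. We wish to estimate $\phi(f)=\int T(f)\,d\mu$ for a smooth nonlinear function $T$. If $f$ has H\"older smoothness $\beta<1/4$, the minimax mean squared error is of order $n^{-8\beta/(1+4\beta)}$. The quadratic case goes back to \citet{BR}, and the general lower bound to \citet{BM}. A Taylor expansion reduces the upper bound to $T(x)=x^3$, which \citet{KP} treated with Haar wavelets. \citet{TLRV} gave a construction by higher order U-statistics, and \citet{GL} studied integer $L_p$ norms on $\mathbb{R}^d$. These estimators are tuned with knowledge of $\beta$.

When $\beta$ is unknown, the best attainable rate for the quadratic functional becomes
\[
r_n(\beta)=\Big(\frac{\log n}{n^2}\Big)^{\frac{4\beta}{1+4\beta}};
\]
see \citet{ELa,ELb} and \citet{GN}. \citet{LMRT} obtain this rate for a wide class of functionals whose estimators are U-statistics of order two. For adaptation to integrated functionals in white noise, see \citet{Tri}.

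The only treatment of adaptation for the cubic functional in the density model that we know is that of \citet{MTR}, henceforth MTR. Their main theorem (Theorem 5.2 there) gives one estimator of $\int f^3d\mu$ with risk
\[
O\Big(n^{-\frac{8\beta}{1+4\beta}}(\log n)^{\frac{4(\beta+\epsilon)}{1+4(\beta+\epsilon)}}\Big)\quad\text{for all }\beta\in(0,1/4)\text{ and }\epsilon>0 .
\]
They also sketch an extension to general $T$. Their argument chooses a resolution by means of the quadratic functional, using an exponential inequality for U-statistics of order two. It then bounds all moments of a U-statistic of order three, through Hoeffding decompositions, negative association and several moment inequalities.

The contribution of this paper is a proof that needs only the mean and the variance of a Poisson variable, together with Markov's inequality. It gives the bound with $\epsilon=0$, needs no positive lower bound on $f$ in the cubic case, and covers general $T$ in full. MTR state their theorem for one particular estimator. We prove the risk bound, over the same classes and with no more prior knowledge, for a different one. We make no claim for theirs, and Section 7 explains why we changed it.

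The ingredients have known sources. Our three-resolution approximation of $\int f^3d\mu$ is the one of \citet{TLRV}, in the line of \citet{KP}, written in a shorter form. Cells of length $1/n$ are used by MTR, following \citet{RLTV}. Poisson sampling is standard for functionals of discrete distributions \citep{JVHW}. The clipping inequality is a form of the argument of \citet{Cat}. The selection rule is a variant of the method of \citet{Lep} in its confidence interval form \citep{GNem}. What we add is the observation that clipping cell by cell removes any need for higher moments, at no cost in the logarithm.

Section 1 describes the idea and Section 2 fixes notation. Section 3 contains the two general tools. Section 4 proves the main theorem, on $\int f^3d\mu$, and Section 5 treats general $T$. Section 6 gives the matching lower bound, and Section 7 is a discussion. Complete proofs are in the Appendix.

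\section{Clipping and Heuristics of the Main Idea}

This section is motivation only. Cut $[0,1]$ into $\nu\asymp n$ cells. If the sample size is Poisson, different cells carry independent data. Subdivide one cell into $t^2$ parts and count the pairs of observations that share a part. Suitably scaled, this count estimates the cell average of $f^2$ with bias $(\nu t^2)^{-2\beta}$ and second moment of order $t^2$. Counts of triples reach the same second moment with only $t$ parts. But $f$ is nearly constant on the cell, so the portion of $f^3$ that lies between the two resolutions can be recovered from pairs.

The resulting estimator of $\int f^3d\mu$ is an average of $\nu$ independent terms of size $t$ in $L_2$. These terms have heavy tails. We do not study the tails, and instead cut each term off at $t\sqrt{\nu/\log\nu}$. The average then deviates by at most a constant times $t\sqrt{\log\nu/\nu}$, outside an event of probability $O(\nu^{-2})$. Lepski's method balances this against the bias, and the square of the balanced value is of order $r_n(\beta)$.

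\section{Notation}

\begin{defn}
For $0<\beta<1$ and $M\ge1$, the H\"older ball $H(\beta,M)$ consists of the densities $f$ on $[0,1]$ with $f\le M$ and $|f(x)-f(y)|\le M|x-y|^\beta$ for all $x,y$.
\end{defn}

As in MTR, the radius $M$ is known and $\beta$ is not. We write $[z]_\tau$ for the point of $[-\tau,\tau]$ nearest to $z$, and $\|Z\|=(\E Z^2)^{1/2}$ for a random variable $Z$.

\subsection{Haar projections}
For $k$ a power of two, the \emph{$k$-cells} are the intervals $((j-1)/k,j/k]$, $1\le j\le k$. Let $f_k$ be the function that equals, on each $k$-cell, the average of $f$ over that cell. For $f\in H(\beta,M)$ and powers of two $k\le m$,
\begin{equation}\label{eq:haar}
0\le f_k\le M,\qquad |f-f_k|\le Mk^{-\beta},\qquad |f_m-f_k|\le Mk^{-\beta}.
\end{equation}

\subsection{Poisson samples}
Assume $n\ge32$. Let $\nu$ be the largest power of four not exceeding $n/8$, and put $L=\log\nu\ge1$. Extend the data to an infinite i.i.d.\ sequence. Independently of it, draw four independent Poisson variables $N_0,\dots,N_3$ of mean $\nu$, and let $N$ be their sum. Divide $X_1,\dots,X_N$ into consecutive blocks of lengths $N_0,\dots,N_3$. The final estimator will use only $X_1,\dots,X_n$.

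The blocks are independent Poisson processes of intensity $\nu f$. In particular, their restrictions to disjoint cells are independent. Let $\hat f^{(a)}_k(x)$ be $k/\nu$ times the number of points of block $a$ in the $k$-cell containing $x$. Then
\begin{equation}\label{eq:poisson}
\E\hat f^{(a)}_k=f_k,\qquad \operatorname{Var}\hat f^{(a)}_k=\frac{k}{\nu}\,f_k .
\end{equation}
The tuning parameter $t$ ranges over the set $\G$ of powers of two in $[L,\sqrt\nu]$, which contains $\sqrt\nu$. Its noise level, bias level and clipping level are
\[
\sigma_t=t\sqrt{L/\nu},\qquad b_t=(\nu t^2)^{-2\beta},\qquad \tau_t=t\sqrt{\nu/L}.
\]
Only $b_t$ depends on $\beta$, and no estimator uses it.

\section{A General Result by a Variant of Lepski's Method}

The following lemma is our only concentration inequality.

\begin{lemma}\label{lem:clip}
Let $Z_1,\dots,Z_\ell$ be independent with $\E Z_i^2\le v$, and let $\tau,x>0$. With probability at least $1-2e^{-x}$,
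\[
\Big|\frac1\ell\sum_{i=1}^\ell\big([Z_i]_\tau-\E Z_i\big)\Big|\le\frac v\tau+\frac{x\tau}{\ell}.
\]
\end{lemma}

Suppose that we are given statistics $\hat\phi_t$, $t\in\G$, computed from the four blocks, and constants $\kappa,D>0$. We combine them as follows. Start from $u=0$. For each $t\in\G$ in increasing order, move $u$ to the nearest point of
\[
J_t=[\hat\phi_t-2\kappa\sigma_t,\ \hat\phi_t+2\kappa\sigma_t].
\]
Let $\hat u$ be the final value of $[u]_D$, and set
\begin{equation}\label{eq:est}
\hat\phi=\E\big[\hat u\,\mathbf 1\{N\le n\}\mid X_1,\dots,X_n\big].
\end{equation}
This expectation only averages over $N_0,\dots,N_3$, whose law is known. So $\hat\phi$ is an ordinary estimator based on $X_1,\dots,X_n$.

\begin{theorem}\label{thm:lepski}
Let $0<\beta<1/4$. Suppose that $|\phi(f)|\le D$ and that
\begin{equation}\label{eq:dev}
\Prob_f\big(|\hat\phi_t-\phi(f)|>\kappa(\sigma_t+b_t)\big)\le4\nu^{-2}\qquad\text{for every }t\in\G.
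\end{equation}
Then $\E_f(\hat\phi-\phi(f))^2\le C\,r_n(\beta)$, where $C$ depends only on $\beta$, $\kappa$ and $D$.
\end{theorem}

\section{Minimax Adaptive Estimation of $\int f^3d\mu$}

Fix a $\nu$-cell $I$, and write $\av h=\nu\int_Ih\,d\mu$ for the average of $h$ over $I$. For $r=1,2,3$ and a power of two $k\ge\nu$, let
\[
A_r(k)=\av{\hat f^{(1)}_k\cdots\hat f^{(r)}_k}.
\]
For a power of two $t$ with $1\le t\le\sqrt\nu$, define
\begin{gather*}
W_0=1,\qquad W_1=A_1(\nu),\qquad W_2=A_2(\nu t^2),\\
W_3=A_3(\nu t)+3\av{\hat f^{(3)}_\nu}\big\{A_2(\nu t^2)-A_2(\nu t)\big\}.
\end{gather*}
We write $W_{r,I}$ when the cell matters. It depends only on the points of blocks $1$, $2$ and $3$ that fall in $I$.

\begin{lemma}\label{lem:cell}
For $f\in H(\beta,M)$ and $r=0,1,2,3$,
\[
|\E W_r-\av{f^r}|\le6M^3b_t,\qquad \|W_r\|\le40M^3t .
\]
\end{lemma}

The candidate estimators are the clipped cell averages
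\begin{equation}\label{eq:cubic}
\hat\phi_t=\frac1\nu\sum_I\,[W_{3,I}]_{\tau_t},\qquad t\in\G .
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm:cubic}
Let $\hat\phi$ be the estimator \eqref{eq:est} built from \eqref{eq:cubic}, with $\kappa=1602M^6$ and $D=M^2$. It does not depend on $\beta$, and for every $\beta\in(0,1/4)$,
\[
\sup_{f\in H(\beta,M)}\E_f\Big(\hat\phi-\int f^3d\mu\Big)^2\le C(\beta,M)\;n^{-\frac{8\beta}{1+4\beta}}(\log n)^{\frac{4\beta}{1+4\beta}} .
\]
\end{theorem}

\section{Minimax Adaptive Estimation of $\int T(f)d\mu$}

Let $S\subset[0,M]$ be a known closed interval, and let $H_S(\beta,M)$ be the set of $f\in H(\beta,M)$ with values in $S$. Let $T$ be four times continuously differentiable on $S$. Taking $S$ away from zero covers the Shannon entropy and the integrals behind the R\'enyi and Tsallis entropies.

Following \citet{BM} and \citet{KP}, we expand $T$ about a pilot estimate. Write the cubic Taylor polynomial of $T$ at $y\in S$ as $P_y(x)=\sum_{r=0}^3a_r(y)x^r$. Choose $B\ge1$ that bounds $|T|$, $|T^{(4)}|$ and $\sum_r|a_r|$ on $S$.

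We tie the resolution of the pilot to $t$, so that it needs no adaptation of its own. For $t\in\G$ put $k=t\sqrt\nu$, and let $g(x)$ be the point of $S$ nearest to $\hat f^{(0)}_k(x)$. Since $k\le\nu$, the function $g$ takes a single value $g_I$ on each $\nu$-cell $I$. Define
\begin{equation}\label{eq:general}
Z_I=\sum_{r=0}^3a_r(g_I)W_{r,I},\qquad \hat\phi_t=\frac1\nu\sum_I\,[Z_I]_{\tau_t}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $\hat\phi$ be the estimator \eqref{eq:est} built from \eqref{eq:general}, with $\kappa=1604B^2M^6$ and $D=B$. For every $\beta\in(0,1/4)$,
\[
\sup_{f\in H_S(\beta,M)}\E_f\Big(\hat\phi-\int T(f)\,d\mu\Big)^2\le C(\beta,M,B)\,r_n(\beta).
\]
\end{theorem}

\section{Adaptation Lower Bound for $\int T(f)d\mu$}

The logarithm cannot be reduced. The next result is the lower bound sketched in Section 7 of MTR. Its proof is the classical one, with the mixture of \citet{Ing} and a constrained risk argument as in \citet{BL} and \citet{ELb}. We include it for completeness.

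\begin{theorem}\label{thm:lower}
Suppose that $1$ is interior to $S$, that $T\in C^2(S)$, and that $T''(1)\ne0$. Let $0<\beta<1/4$ and $\gamma>8\beta/(1+4\beta)$. If an estimator $\tilde\phi$ has mean squared error $O(n^{-\gamma})$ at the uniform density, then
\[
\liminf_{n\to\infty}\ r_n(\beta)^{-1}\sup_{f\in H_S(\beta,M)}\E_f\big(\tilde\phi-\phi(f)\big)^2>0 .
\]
\end{theorem}

In particular, this applies to every estimator with risk $O(r_n(\beta^*))$ on $H_S(\beta^*,M)$ for some $\beta^*>\beta$.

\section{Discussions}

\paragraph{Smoother densities.}
The proof of Theorem \ref{thm:lepski} does not use the starting value $u=0$. For $\beta=1/4$ we have $b_t\le\sigma_t$ for all $t\in\G$. Outside an event of probability $4\nu^{-3/2}$, every $J_t$ then contains $\phi(f)$, and no step moves $u$ away from $\phi(f)$. For the cubic functional, start from the unclipped average $\nu^{-1}\sum_IW_{3,I}$ with $t=1$. By Lemma \ref{lem:cell}, its risk on $H(1/4,M)$ is $O(1/n)$. The resulting estimator therefore satisfies Theorem \ref{thm:cubic} and also has risk $O(1/n)$ on $H(1/4,M)$.

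\paragraph{Why the resolution is not chosen by the quadratic functional.}
Theorem 4.1 of MTR requires, for each density, that changes in the cubic bias be bounded by a multiple of the changes in the quadratic bias. Their Section 5 compares only the suprema over the ball, and the comparison can fail for a single density.

To see this, let $M>1$ and $\beta<1/60$, and let $k\asymp n^{5/4}$ be a power of two. For small $c>0$, the density
\[
f(x)=1+ck^{-\beta}(\cos2\pi kx+\cos4\pi kx)
\]
belongs to $H(\beta,M)$. At dyadic resolutions $k_1\le k_2\le k_3$, the cubic statistic of MTR has mean $\int f_{k_2}^3+3\int f_{k_1}(f_{k_3}^2-f_{k_2}^2)$. Their $k_2$ is $\sqrt{nk_3}$ up to logarithms. Whenever $k_3=O(n^{7/5})$ we thus have $k_2\le k$ for large $n$, so that $f_{k_1}=f_{k_2}=1$. The mean then falls short of $\int f^3$ by at least
\[
\int(f-1)^3d\mu=\tfrac34c^3k^{-3\beta}\asymp n^{-15\beta/4},
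\]
which exceeds $r_n(\beta)^{1/2}$ by a power of $n$. Yet at $k_3\asymp n^{7/5}$ the quadratic bias is only $\int(f-f_{k_3})^2=O((k/k_3)^2)=O(n^{-3/10})$. This is already down to the noise level $\sqrt{k_3}/n$ of the quadratic statistic.

For this reason we let the cubic statistics choose their own resolution. None of our theorems depends on the example.

\appendix
\section{Proof of Theorems}

\subsection*{Proof of Theorem \ref{thm:lepski}}
Write $\theta=\phi(f)$. Since $|\G|\le\sqrt\nu$, there is an event $\Omega$ of probability at least $1-4\nu^{-3/2}$ on which $|\hat\phi_t-\theta|\le\kappa(\sigma_t+b_t)$ for all $t\in\G$. We have $b_t\le\sigma_t$ exactly when
\[
t\ge t_0:=\big(\nu^{1/2-2\beta}L^{-1/2}\big)^{1/(1+4\beta)},
\]
and $t_0\le\sqrt\nu$. Let $t^*$ be the least element of $\G$ with $t^*\ge t_0$. Then $t^*\le2\max(t_0,L)$, so
\[
\sigma_{t^*}^2\le4\max\Big\{(L/\nu^2)^{\frac{4\beta}{1+4\beta}},\ L^3/\nu\Big\}.
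\]

On $\Omega$, the interval $J_t$ contains $\theta$ for every $t\ge t^*$. After step $t^*$ both $u$ and $\theta$ lie in $J_{t^*}$, so $|u-\theta|\le4\kappa\sigma_{t^*}$. Each later step, including the final clipping, projects $u$ onto an interval that contains $\theta$. Such a projection cannot increase $|u-\theta|$. Hence $|\hat u-\theta|\le4\kappa\sigma_{t^*}$ on $\Omega$, while $|\hat u-\theta|\le2D$ always.

Finally, $\Prob(N>n)\le2^{-n}\E2^N=2^{-n}e^{4\nu}\le(\sqrt e/2)^n$. By Jensen's inequality,
\[
\E_f(\hat\phi-\theta)^2\le16\kappa^2\sigma_{t^*}^2+16D^2\nu^{-3/2}+D^2(\sqrt e/2)^n .
\]
This is at most $Cr_n(\beta)$, because $n/32<\nu\le n$ and $8\beta/(1+4\beta)<1$. \qed

\subsection*{Proof of Theorem \ref{thm:cubic}}
The variables $W_{3,I}$ are independent, and Lemma \ref{lem:cell} bounds their second moments by $v=1600M^6t^2$. Apply Lemma \ref{lem:clip} with $\ell=\nu$, $\tau=\tau_t$ and $x=2L$. With probability at least $1-2\nu^{-2}$,
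\[
\Big|\hat\phi_t-\frac1\nu\sum_I\E W_{3,I}\Big|\le\frac{v}{\tau_t}+\frac{2L\tau_t}{\nu}=(1600M^6+2)\,\sigma_t .
\]
By Lemma \ref{lem:cell} again, $\nu^{-1}\sum_I\E W_{3,I}$ is within $6M^3b_t$ of $\int f^3d\mu$. So \eqref{eq:dev} holds. Since $0\le\int f^3d\mu\le M^2$, Theorem \ref{thm:lepski} applies. \qed

\subsection*{Proof of Theorem \ref{thm:general}}
Fix $t\in\G$ and condition on block $0$. The $Z_I$ are then independent. By Lemma \ref{lem:cell}, $\|Z_I\|\le40BM^3t$, and $\E Z_I$ is within $6BM^3b_t$ of $\av{P_g(f)}$. Exactly as in the preceding proof, with probability at least $1-2\nu^{-2}$,
\begin{equation}\label{eq:poly}
\Big|\hat\phi_t-\int P_g(f)\,d\mu\Big|\le1602B^2M^6(\sigma_t+b_t).
\end{equation}

It remains to bound the Taylor remainder. The functions $f$, $f_k$ and $g$ all take values in $S\subset[0,M]$, and $k^{-4\beta}=b_t$. By \eqref{eq:haar},
\[
|T(f)-P_g(f)|\le\frac B{24}(f-g)^4\le\frac B3\big\{M^4b_t+M^2(g-f_k)^2\big\}.
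\]
Now $\int(g-f_k)^2d\mu$ is the average of $k$ independent variables $Y_j\in[0,M^2]$, one for each $k$-cell. Since $|g-f_k|\le|\hat f^{(0)}_k-f_k|$, equation \eqref{eq:poisson} gives $\E Y_j\le Mk/\nu$, and hence $\E Y_j^2\le M^3k/\nu$. Apply Lemma \ref{lem:clip} with $x=2L$ and $\tau=M^2$, a level at which clipping has no effect. With probability at least $1-2\nu^{-2}$,
\[
\int(g-f_k)^2d\mu\le\frac{2Mk}{\nu}+\frac{2M^2L}{k}\le4M^2\sigma_t .
\]
The last step uses $k=t\sqrt\nu$ and $t\ge L\ge1$. On this event $\int|T(f)-P_g(f)|\,d\mu\le2BM^4(\sigma_t+b_t)$. Together with \eqref{eq:poly}, this proves \eqref{eq:dev}, and Theorem \ref{thm:lepski} applies. \qed

\subsection*{Proof of Theorem \ref{thm:lower}}
Choose $0<c\le1/(2\pi)$ with $c^4/8<\gamma-8\beta/(1+4\beta)$. Put $k=\lceil(n^2/\log n)^{1/(1+4\beta)}\rceil$ and $\delta=ck^{-\beta}$, so that $\delta^4\asymp r_n(\beta)$. For $\omega\in\{-1,1\}^k$, let
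\[
f_\omega(x)=1+\delta\,\omega_j\sin(2\pi kx)\qquad\text{for }(j-1)/k\le x\le j/k .
\]
Then $|f_\omega(x)-f_\omega(y)|\le2\pi\delta\min(1,k|x-y|)\le|x-y|^\beta$, so $f_\omega\in H_S(\beta,M)$ for large $n$. By symmetry, $\Delta=\phi(f_\omega)-T(1)$ does not depend on $\omega$. By Taylor's formula, $\Delta\sim T''(1)\delta^2/4$.

Let $\omega,\omega'$ be independent and uniform on $\{-1,1\}^k$, and put $\Lambda=\E_\omega\prod_{i\le n}f_\omega(X_i)$. Writing $\E_1$ for expectation under the uniform density,
\[
\E_1\Lambda^2=\E_{\omega,\omega'}\Big(1+\frac{\delta^2}{2k}\sum_j\omega_j\omega_j'\Big)^n
\le\cosh^k\Big(\frac{n\delta^2}{2k}\Big)\le\exp\Big(\frac{n^2\delta^4}{8k}\Big)\le n^{c^4/8}.
\]
By the Cauchy--Schwarz inequality,
\[
\big|\E_\omega\E_{f_\omega}\tilde\phi-T(1)\big|^2=\big|\E_1\Lambda(\tilde\phi-T(1))\big|^2=O(n^{c^4/8-\gamma})=o(\Delta^2).
\]
So the bias of $\tilde\phi$, averaged over $\omega$, is $-\Delta(1+o(1))$. For some $\omega$ the risk is therefore at least $\Delta^2(1+o(1))\asymp r_n(\beta)$. \qed

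\section{Proof of Lemmas}

\subsection*{Proof of Lemma \ref{lem:clip}}
For every real $z$ we have $\exp([z]_1)\le1+z+z^2$. For $|z|\le1$ this follows from the exponential series. For $z>1$ the right side exceeds $3$, and for $z<-1$ it exceeds $1$. Taking $z=\pm Z_i/\tau$ gives
\[
\E\exp(\pm[Z_i]_\tau/\tau)\le1\pm\E Z_i/\tau+v/\tau^2\le\exp(\pm\E Z_i/\tau+v/\tau^2).
\]
By independence and Markov's inequality, for each choice of sign,
\[
\Prob\Big(\pm\frac1\tau\sum_{i=1}^\ell\big([Z_i]_\tau-\E Z_i\big)>\frac{\ell v}{\tau^2}+x\Big)\le e^{-x}.
\]
Adding the two probabilities proves the lemma. \qed

\subsection*{Proof of Lemma \ref{lem:cell}}
Put $m=\nu t$ and $K=\nu t^2$, so that $b_t=K^{-2\beta}$.

\paragraph{Bias.}
By independence of the blocks, $\E A_r(k)=\av{f_k^r}$. Thus $W_0$ and $W_1$ are unbiased. For $k\ge\nu$, the function $f-f_k$ is orthogonal on $I$ to every function of $f_k$. Hence
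\[
\av{f^2-f_k^2}=\av{(f-f_k)^2},\qquad \av{f^3-f_k^3}=\av{(f+2f_k)(f-f_k)^2}.
\]
The first identity and \eqref{eq:haar} bound the bias of $W_2$ by $M^2b_t$. Since $\E W_3=\av{f_m^3}+3\av{f}\av{f_K^2-f_m^2}$ and $f_\nu=\av f$ on $I$, the two identities give
\[
\av{f^3}-\E W_3=\av{(f+2f_m-3f_\nu)(f-f_m)^2}+3\av{f}\av{(f-f_K)^2}.
\]
By \eqref{eq:haar}, this is at most $3M^3(\nu^{-\beta}m^{-2\beta}+K^{-2\beta})$ in absolute value. The condition $t^2\le\nu$ says precisely that $\nu m^2\ge K^2$. So the bias is at most $6M^3b_t$.

\paragraph{Second moment.}
Let $k=\nu s$ with $s\ge1$. By \eqref{eq:poisson}, $\E(\hat f^{(a)}_k)^2\le2M^2s$. The variable $A_r(\nu s)$ is an average of $s$ independent terms, one for each $k$-cell in $I$. Each term has mean in $[0,M^r]$ and second moment at most $(2M^2s)^r$. Therefore, for $r=1,2,3$,
\[
\E A_r(\nu s)^2\le M^{2r}+\frac{(2M^2s)^r}{s}\le9M^{2r}s^{r-1}.
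\]
This gives $\|W_1\|\le3M$ and $\|A_3(m)\|\le3M^3t$. It also bounds both $\|W_2\|=\|A_2(K)\|$ and $\|A_2(m)\|$ by $3M^2t$. The factor $\av{\hat f^{(3)}_\nu}$ has norm at most $2M$. It is independent of $A_2(K)-A_2(m)$, which uses only blocks $1$ and $2$. Hence
\[
\|W_3\|\le3M^3t+3\cdot2M\cdot6M^2t\le40M^3t ,
\]
and the proof is complete. \qed

\end{document}
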